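\documentclass[11pt,parskip=half]{scrartcl}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal V}
\newcommand{\kk}{\mathrm k}
\newcommand{\X}{\mathbb X}
\newcommand{\SET}{\mathsf{Set}}
\newcommand{\nSet}{\mathsf{Set}{||}\V}
\newcommand{\Lip}{\mathsf{Lip}}
\newcommand{\llim}{\varliminf\nolimits}

\title{Lower limits and Cauchy cocompleteness in $\V$-normed categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

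\begin{document}
\maketitle

\begin{abstract}{\small
Clementino, Hofmann and Tholen showed that the presheaf categories of small categories normed in a quantale $\V$ are Cauchy cocomplete when $\V$ satisfies one of two lattice conditions. We give a short proof that works for every commutative unital quantale. An element of a sequential colimit of normed sets is represented by an eventually unique thread of elements, and we give it the lower limit of the norms along that thread. The norm of an induced map of colimits then dominates the lower limit of the norms of the inducing maps. The theorem follows from three instances of this one inequality.

Since lower limits also preserve the triangle inequality, the corresponding results for $\V$-categories and for generalized metric spaces follow as corollaries, again without conditions on $\V$.}
\end{abstract}

{\small{\em Mathematics Subject Classification:} 18A35, 18D20; 18F75, 54E35.

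{\em Keywords:} quantale, normed set, normed category, lower limit, Cauchy sequence, normed colimit, presheaf category.}

{\footnotesize\tableofcontents}

\section{Introduction}

A metric measures pairs of points, and a norm on a category, as proposed by Lawvere \cite{Lawvere73}, measures arrows. When its values lie in a quantale $(\V,\leq,\otimes,\kk)$, the axioms are
\begin{equation}\label{axioms}
\kk\leq|1_x|\qquad\text{and}\qquad |g|\otimes|f|\leq|g\cdot f|.
\end{equation}
Refining a proposal of Kubi\'s \cite{Kubis17}, Clementino, Hofmann and Tholen \cite{CHT} defined Cauchy sequences and their normed colimits in such categories. Their main general result \cite[Theorem 9.3]{CHT} concerns the category $\nSet$ of $\V$-normed sets and arbitrary maps. It states that, for small $\X$, every Cauchy sequence in the presheaf category $[\X,\nSet]$ has a normed colimit, provided that
\begin{itemize}
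\item[(A)] $\kk$ is the join of the elements totally below it, or
\item[(B)] the map $\kk\wedge(-)$ preserves joins.
\end{itemize}
They asked whether the conclusion can fail for other quantales \cite[Problem 9.5]{CHT}. Hofmann and Tholen \cite{HT}, expanding on a note by the three authors, have since shown that $\nSet$ is Cauchy cocomplete for every $\V$. We therefore claim no priority for removing (A) and (B). Our purpose is to give a simple, self-contained proof of the full presheaf theorem. We have not had access to that note or to the section of \cite{HT} containing the proof, so our detailed comparison is with \cite{CHT} only.

In \cite{CHT} a colimit of sets is normed by an upper limit of joins over the fibres of the colimit maps. Three things must then be checked: the colimit functor is normed, the norm of a morphism out of the colimit is large enough, and the colimit maps have norm at least $\kk$ in the limit. Each has its own calculation. The first uses the other two, and the third splits into an argument for (A) and one for (B).

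We follow a single representative $c_n$ of an element $c$ through the sequence and put $|c|=\llim_n|c_n|$. For compatible maps $f_n$ between any two sequences, Cauchy or not, the induced map $f_\infty$ of colimits then satisfies
\[
\llim_n|f_n|\leq|f_\infty|,
\]
by a one-line calculation. The three checks are the cases of two varying sequences, a constant target, and a constant source. There are no joins over fibres, no computations with internal homs and no case distinctions.

The formula for $|c|$ has familiar precedents. Lower limits describe the convergence of forward Cauchy sequences of $\V$-valued presheaves in the work of Wagner \cite{Wagner97} and, for metric spaces, of Bonsangue, van Breugel and Rutten \cite{BBR98}. Norming an inductive limit along representatives is standard in operator algebras; see \cite{BK97}. The last step of our proof is the argument of \cite[Lemma 5.4]{CHT}, and an estimate like our third one occurs in the proof of \cite[Theorem 7.1]{CHT}.

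Section 2 fixes the definitions, and Sections 3 and 4 contain the proof. In Section 5 we deduce the results on $\V$-categories and metric spaces. An appendix (Section 6) compares our norm with that of \cite{CHT}.

\section{$\V$-normed categories and normed convergence}

We fix a commutative unital {\em quantale} $\V$: a complete lattice with a commutative monoid structure $(\otimes,\kk)$ such that $\otimes$ preserves joins in each variable. Nothing else is assumed about $\V$.

A {\em $\V$-normed category} has a norm $|f|\in\V$ for each morphism $f$, subject to \eqref{axioms}. A functor $F$ is {\em $\V$-normed} if always $|h|\leq|Fh|$. A {\em $\V$-normed set} is a set $A$ with a function $|\text{-}|:A\to\V$. These sets and all maps between them form the $\V$-normed category $\nSet$, in which the norm of $f:A\to B$ is determined by
\begin{equation}\label{mapnorm}
u\leq|f|\iff u\otimes|a|\leq|fa|\ \text{ for all }a\in A.
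\end{equation}
For a small $\V$-normed category $\X$, the objects of $[\X,\nSet]$ are the $\V$-normed functors $\X\to\nSet$. Its morphisms are all natural transformations, normed by $|\alpha|=\bigwedge_x|\alpha^x|$, where $\alpha^x$ is the component at $x$.

The {\em lower limit} of elements $u_n\in\V$, given for $n\geq n_0$, is
\[
\llim_n u_n=\bigvee_{N\geq n_0}\ \bigwedge_{n\geq N}u_n.
\]
It is monotone in the sequence, ignores finitely many terms, and returns the value of a constant sequence.

\begin{definition}[{\cite[Definitions 5.2 and 6.1]{CHT}}]
Let $s=(s_{m,n}:x_m\to x_n)_{m\leq n}$ be a sequence in a $\V$-normed category $\mathbb Y$, that is, a functor from the ordered set $\mathbb N$. It is {\em Cauchy} if
\[
\kk\leq\bigvee_N\ \bigwedge_{n\geq m\geq N}|s_{m,n}|.
\]
A cocone $(\gamma_n:x_n\to x)_n$ is a {\em normed colimit} of $s$ if
\begin{itemize}
\item[(C1)] it is a colimit in the ordinary category $\mathbb Y$, and
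\item[(C2)] $|f|=\llim_n|f\cdot\gamma_n|$ for every morphism $f:x\to y$.
\end{itemize}
If every Cauchy sequence has a normed colimit, $\mathbb Y$ is {\em Cauchy cocomplete}.
\end{definition}

\begin{remarks}
(1) In \cite{CHT}, (C2) is phrased as a colimit condition on normed hom-sets. It requires $\mathbb Y(x,y)$ to carry the least norm for which none of the bijections $\mathrm{Nat}(s_{|N},\Delta y)\to\mathbb Y(x,y)$ decreases norms, where $s_{|N}$ is the tail of $s$ from $N$ on. The cocone corresponding to $f$ has norm $\bigwedge_{n\geq N}|f\cdot\gamma_n|$, so this is the equation above.

(2) The join in the Cauchy condition is $\llim_m\bigwedge_{n\geq m}|s_{m,n}|$. Hence every Cauchy sequence satisfies
\begin{equation}\label{weak}
\kk\leq\llim_m\llim_n|s_{m,n}|.
\end{equation}
\end{remarks}

\section{Sequential colimits of $\V$-normed sets}

\begin{lemma}\label{lax}
For all sequences in $\V$ one has $(\llim_n u_n)\otimes(\llim_n v_n)\leq\llim_n(u_n\otimes v_n)$.
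\end{lemma}

\begin{proof}
The left side is the join of the elements $(\bigwedge_{n\geq M}u_n)\otimes(\bigwedge_{n\geq N}v_n)$. Each of them is below $\bigwedge_{n\geq\max(M,N)}(u_n\otimes v_n)$.
\end{proof}

Let $(s_{m,n}:A_m\to A_n)$ be any sequence in $\nSet$, with colimit $(\gamma_n:A_n\to A_\infty)_n$ in $\SET$. A {\em thread} of $c\in A_\infty$ is a family $c_n=s_{m,n}a$ $(n\geq m)$, where $a\in A_m$ and $\gamma_ma=c$. By the usual construction of sequential colimits of sets, $c$ has a thread, and any two of its threads agree for large $n$. So we may define the {\em thread norm} on $A_\infty$ by
\begin{equation}\label{threadnorm}
|c|=\llim_n|c_n|.
\end{equation}
Passing to a tail of the sequence does not change this normed set. For the constant sequence $A\to A\to\cdots$ of identity maps, it is $A$ with its given norm.

\begin{lemma}\label{key}
Let maps $f_n:A_n\to B_n$, given for large $n$, commute with the connecting maps of two sequences in $\nSet$. Then the induced map $f_\infty:A_\infty\to B_\infty$ satisfies
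\[
\llim_n|f_n|\leq|f_\infty|.
\]
\end{lemma}

\begin{proof}
If $(c_n)$ is a thread of $c$, then $(f_nc_n)$ is a thread of $f_\infty c$. Lemma \ref{lax} gives
\[
(\llim_n|f_n|)\otimes|c|\ \leq\ \llim_n(|f_n|\otimes|c_n|)\ \leq\ \llim_n|f_nc_n|\ =\ |f_\infty c|,
\]
and \eqref{mapnorm} applies.
\end{proof}

\section{Cauchy cocompleteness of presheaf categories}

\begin{theorem}\label{main}
For every quantale $\V$ and every small $\V$-normed category $\X$, the $\V$-normed category $[\X,\nSet]$ is Cauchy cocomplete. Normed colimits of Cauchy sequences are the pointwise colimits of sets with their thread norms.
\end{theorem}

\begin{proof}
Let $(\sigma_{m,n}:P_m\to P_n)$ be Cauchy. Form its pointwise colimit $(\gamma_n:P_n\to P)_n$ in $\SET^{\X}$, and give each $Px$ the thread norm. We apply Lemma \ref{key} three times.
\begin{itemize}
\item[(i)] For $h:x\to y$ in $\X$, the maps $P_nh:P_nx\to P_ny$ induce $Ph$. Hence
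\[
|h|\leq\llim_n|P_nh|\leq|Ph|.
\]
So $P$ is $\V$-normed. Since the morphisms of $[\X,\nSet]$ are arbitrary natural transformations, (C1) follows.
\item[(ii)] For $\alpha:P\to Q$, the maps $\alpha^x\cdot\gamma_n^x:P_nx\to Qx$ into a constant sequence induce $\alpha^x$. Hence $\llim_n|\alpha\cdot\gamma_n|\leq|\alpha^x|$ for every $x$, that is,
\[
\llim_n|\alpha\cdot\gamma_n|\leq|\alpha|.
\]
\item[(iii)] For fixed $m$, the maps $\sigma_{m,n}^x:P_mx\to P_nx$ $(n\geq m)$ out of a constant sequence induce $\gamma_m^x$. Hence $\llim_n|\sigma_{m,n}|\leq|\gamma_m^x|$ for every $x$, that is,
\[
\llim_n|\sigma_{m,n}|\leq|\gamma_m|.
\]
\end{itemize}
By (iii) and \eqref{weak} we have $\kk\leq\llim_m|\gamma_m|$. Lemma \ref{lax} and \eqref{axioms} now give
\[
|\alpha|\leq|\alpha|\otimes\llim_m|\gamma_m|\leq\llim_m|\alpha\cdot\gamma_m|.
\]
Together with (ii), this is (C2).
\end{proof}

\begin{remarks}
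(1) Taking for $\X$ the category with one morphism, of norm $\kk$, gives the theorem for $\nSet$ itself.

(2) The Cauchy condition was used only through \eqref{weak}, which is strictly weaker. For the two-element quantale, let $A_n=\mathbb N$ with $|a|=\top$ exactly when $a\leq n$ or $a=n+2$, and connect these sets by identity maps. Then $|s_{m,m+1}|=\bot$, but $|s_{m,n}|=\top$ for $n\geq m+2$. For distance spaces, \eqref{weak} is the pre-Cauchy condition of \cite{Bice19}.

(3) The proof holds for any directed set in place of $\mathbb N$. One only replaces $\max(M,N)$ by an upper bound in Lemma \ref{lax}.
\end{remarks}

\section{Lipschitz maps and metric spaces}

The $\V$-normed category $\V\text{-}\Lip$ of small $\V$-categories and arbitrary maps is shown to be Cauchy cocomplete under (A) in \cite[Theorem 7.1]{CHT}. The metric case is generalized in \cite{HT}, also under a restriction on the quantale. Prompted by the latter paper, we allow two multiplications.

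Let $(\odot,\mathrm e)$ be a second quantale structure on the lattice $\V$, with no assumed relation to $(\otimes,\kk)$. The objects of $\Lip(\odot,\otimes)$ are the sets $X$ with a function $X(\text{-},\text{-}):X\times X\to\V$ such that
\[
\mathrm e\leq X(x,x)\qquad\text{and}\qquad X(x,y)\odot X(y,z)\leq X(x,z).
\]
Thus $X\times X$ is a $\V$-normed set. The morphisms are all maps $\varphi:X\to Y$, normed by $|\varphi|=|\varphi\times\varphi|$, where the right side is computed with $\otimes$ by \eqref{mapnorm}. For $\odot=\otimes$ this is $\V\text{-}\Lip$.

\begin{corollary}\label{lip}
The $\V$-normed category $\Lip(\odot,\otimes)$ is Cauchy cocomplete. In particular, so is $\V\text{-}\Lip$, for every quantale $\V$.
\end{corollary}

\begin{proof}
Given a Cauchy sequence, let $(\gamma_n:X_n\to X)_n$ be its colimit in $\SET$. Then $X\times X$ is the colimit of the sets $X_n\times X_n$, with thread norm
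\[
X(x,y)=\llim_nX_n(x_n,y_n).
\]
Clearly $\mathrm e\leq X(x,x)$, and Lemma \ref{lax} for $\odot$ gives $X(x,y)\odot X(y,z)\leq X(x,z)$. So $X$ is an object of $\Lip(\odot,\otimes)$, and (C1) holds. The sequence $(X_n\times X_n)_n$ is Cauchy in $\nSet$, so Theorem \ref{main} gives, for every $\varphi:X\to Y$,
\[
|\varphi|=|\varphi\times\varphi|=\llim_n|(\varphi\cdot\gamma_n)\times(\varphi\cdot\gamma_n)|=\llim_n|\varphi\cdot\gamma_n|.\qedhere
\]
\end{proof}

\begin{example}
On the lattice $([0,\infty],\geq)$, let $\odot$ be addition and $\otimes$ be multiplication, with $0\cdot\infty=\infty$. The objects of $\Lip(\odot,\otimes)$ are then Lawvere's metric spaces, and the norm of a map is its Lipschitz value. The category $\mathsf{Met}_\infty$ of \cite{CHT} arises by applying $t\mapsto\max\{0,\log t\}$ to these norms, now regarded as lying in $([0,\infty],\geq,+,0)$. This function is continuous and monotone, and it vanishes exactly on $[0,1]$. It therefore leaves the Cauchy sequences unchanged and preserves equation (C2). Hence $\mathsf{Met}_\infty$ is Cauchy cocomplete, which is \cite[Corollary 7.5]{CHT}.
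\end{example}

\section{Appendix: Comparison of the two colimit norms}

For a sequence in $\nSet$ and $c\in A_\infty$, the norm used in \cite{CHT} is
\[
\|c\|=\bigwedge_N\|c\|_N,\qquad\text{where}\quad \|c\|_N=\bigvee\{|a|\mid n\geq N,\ a\in A_n,\ \gamma_na=c\}.
\]
We continue to write $|c|$ for the thread norm.

\begin{proposition}
One always has $|c|\leq\|c\|$, with equality if the sequence is Cauchy.
\end{proposition}

\begin{proof}
Take a thread of $c$ defined from $M$ on. For any $N$ and $n\geq M,N$ we have $\bigwedge_{j\geq M}|c_j|\leq|c_n|\leq\|c\|_N$. Hence $|c|\leq\|c\|$.

For the converse put $e_N=\bigwedge_{n\geq N}|\gamma_n|$, computed with the thread norm. By \eqref{mapnorm}, $e_N\otimes\|c\|\leq e_N\otimes\|c\|_N\leq|c|$. For a Cauchy sequence, the proof of Theorem \ref{main} gives $\kk\leq\bigvee_Ne_N$, and so $\|c\|\leq|c|$.
\end{proof}

For other sequences the two norms can differ, and $\|\text{-}\|$ need not preserve the triangle inequality. Over the two-element quantale, order $\{p,q,r\}$ alternately by just $p<q$ and by just $q<r$, and connect these ordered sets by identity maps. The upper limit relates $p$ to $q$ and $q$ to $r$, but not $p$ to $r$. The lower limit is the discrete order. This is why the triangle inequality in \cite[Theorem 7.1]{CHT} needs an approximation argument using the Cauchy condition, while in Corollary \ref{lip} it is an instance of Lemma \ref{lax}.

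\begin{thebibliography}{9}

\bibitem{Bice19}
T.~Bice, Distance domains: completeness, {\em Topology Appl.} (2019).

\bibitem{BK97}
B.~Blackadar and E.~Kirchberg, Generalized inductive limits of finite-dimensional $C^*$-algebras, {\em Math. Ann.} 307 (1997), 343--380.

\bibitem{BBR98}
M.~M.~Bonsangue, F.~van Breugel and J.~J.~M.~M.~Rutten, Generalized metric spaces: completion, topology, and powerdomains via the Yoneda embedding, {\em Theoret. Comput. Sci.} 193 (1998), 1--51.

\bibitem{CHT}
M.~M.~Clementino, D.~Hofmann and W.~Tholen, Cauchy convergence in $\V$-normed categories, arXiv:2404.09032. Statement numbers refer to the revised arXiv version.

\bibitem{HT}
D.~Hofmann and W.~Tholen, Notions of Cauchy completeness for normed categories, arXiv:2510.00912.

\bibitem{Kubis17}
W.~Kubi\'s, Categories with norms, arXiv:1705.10189.

\bibitem{Lawvere73}
F.~W.~Lawvere, Metric spaces, generalized logic, and closed categories, {\em Rend. Sem. Mat. Fis. Milano} 43 (1973), 135--166.

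\bibitem{Wagner97}
K.~R.~Wagner, Liminf convergence in $\Omega$-categories, {\em Theoret. Comput. Sci.} 184 (1997), 61--104.

\end{thebibliography}

\end{document}
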